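\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\tbQ}{\mathrm{tb}_{\Q}}
\newcommand{\Tor}{\mathrm{Tor}}

\title[The Legendrian knot complement problem]{The Legendrian knot complement problem in fillable contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Legendrian knot in a closed, weakly fillable contact three-manifold is determined by the contactomorphism type of its exterior. There is no hypothesis on the topology of the manifold or of the knot. In particular, the result applies to manifolds for which the corresponding statement about smooth knots is open. The proof shows that a non-trivial contact $1/n$ surgery never returns the contact manifold one started with. In an arbitrary contact manifold, the same conclusions hold for every Legendrian knot except possibly those whose rational Thurston--Bennequin invariant is zero.
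\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Most of what we know about a knot is learned from its exterior. Whether anything is lost in passing from the one to the other is among the oldest questions of the subject. For the three-sphere it has a celebrated answer.

\begin{theorem}(Gordon--Luecke \cite{GL})
Two knots in $S^3$ with homeomorphic exteriors are equivalent.
\end{theorem}

For other three-manifolds much less is known. The oriented knot complement conjecture, Problem 1.81(D) on Kirby's list \cite{Kirby}, predicts a similar statement for orientation-preserving homeomorphisms of exteriors, once solid tori are excluded. It has recently been established for knots with irreducible exterior in manifolds with finite fundamental group \cite{Lee}, but it remains open even for integer homology spheres.

The same problem arises in contact topology. There it was solved by Kegel \cite{Kegel} for the standard contact three-sphere, with the help of the Gordon--Luecke theorem. Our aim is to solve it for all fillable contact manifolds. We cannot rely on an answer to the smooth problem in this generality, and we will use four-dimensional symplectic topology in its place.

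Throughout, $(Y,\xi)$ is a closed, connected, oriented three-manifold with a positive, co-oriented contact structure. Contactomorphisms are allowed to reverse co-orientations. We call $(Y,\xi)$ {\em weakly fillable} if $Y$ is the oriented boundary of a compact symplectic manifold $(Z,\omega_Z)$ with $\omega_Z|_\xi>0$. This class contains the Stein fillable and the strongly fillable structures, as well as those obtained by perturbing taut foliations \cite{ET,Eliashberg04,Etnyre04}.

A Legendrian knot $L\subset (Y,\xi)$ has a standard neighborhood $N(L)$. This is a tight solid torus whose boundary is convex, with two dividing curves parallel to the contact framing of $L$. The {\em exterior} $E(L)$ is the contact manifold obtained by deleting the interior of such a neighborhood. For $n\in\Z$ we write $(Y,\xi)_{1/n}(L)$ for the result of contact $1/n$ surgery on $L$ (see Section \ref{sec:cobordism}).

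\begin{theorem}
\label{thm:main}
Let $(Y,\xi)$ be weakly fillable, and let $L\subset (Y,\xi)$ be a Legendrian knot.
\begin{enumerate}
\item If $n\ne 0$, then $(Y,\xi)_{1/n}(L)$ is not contactomorphic to $(Y,\xi)$.
\item If $L'\subset(Y,\xi)$ is a Legendrian knot and $\varphi\colon E(L)\to E(L')$ is a contactomorphism, then $\varphi$ takes meridians to meridians. Moreover, there is a contactomorphism of $(Y,\xi)$ taking $L$ to $L'$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:} Knots are unoriented here. In contrast with the smooth conjecture, no exception is needed for unknots or for cores of Heegaard tori in lens spaces. Some hypothesis on $\xi$ is necessary, as we show in Section \ref{sec:examples}, and the analogous statement for links is false already in the standard three-sphere \cite{Kegel}.

Fillability is needed for only one value of the Thurston--Bennequin invariant. Recall that a rationally null-homologous Legendrian knot has a rational Thurston--Bennequin invariant $\tbQ(L)\in\Q$, which equals $\tb(L)$ when $L$ is null-homologous.

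\begin{theorem}
\label{thm:general}
Let $(Y,\xi)$ be any contact manifold. The conclusions of Theorem \ref{thm:main} hold for every Legendrian knot $L\subset(Y,\xi)$, except possibly when $L$ is rationally null-homologous and $\tbQ(L)=0$.
\end{theorem}

Contact surgeries with contactomorphic results have also been studied by Etnyre and Shah \cite{ES} for knots in the standard three-sphere, and by Chakraborty, Das and Shah \cite{CDS} for knots in integer homology sphere $L$-spaces. Those papers allow more general surgery coefficients than we do. Their method is to restrict the coefficients using smooth results and then to compare homotopy classes of plane fields. Our proof of Theorem \ref{thm:general} is also homotopy theoretic. However, homotopy classes of plane fields cannot give Theorem \ref{thm:main}: in a homology sphere, contact $-1/n$ surgery on a knot with $\tb=0$ and $\rot=\pm1$ does not change the $d_3$ invariant.

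We should be clear about what is left open. We do not know whether Theorem \ref{thm:main} holds for knots with $\tbQ=0$ in contact manifolds which are tight but not weakly fillable. Nor do we prove the smooth conjecture.

\subsection{Cobordisms from a contact manifold to itself}
By a {\em Stein cobordism} from $(Y,\xi)$ to $(Y',\xi')$ we mean a cobordism obtained from a piece of the symplectization of $(Y,\xi)$ by attaching Weinstein handles of index one and two \cite{Eliashberg90,Weinstein}. We call it a {\em self-cobordism} if $(Y',\xi')$ is contactomorphic to $(Y,\xi)$. A counterexample to Theorem \ref{thm:main} would produce a self-cobordism, and we rule this out with the following constraints on the Euler characteristic and signature.

\begin{theorem}
\label{thm:self}
Let $W$ be a Stein self-cobordism of $(Y,\xi)$.
\begin{enumerate}
\item $\chi(W)+\sigma(W)\equiv 0 \pmod 4$.
\item If $(Y,\xi)$ is weakly fillable, then $2\chi(W)+3\sigma(W)\ge0$.
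\end{enumerate}
\end{theorem}

The first part is a form of the classical congruence for almost complex four-manifolds. The second belongs to a line of work begun by Stipsicz \cite{Stipsicz}, who used Taubes's theorem to bound $2\chi+3\sigma$ from below on the Stein fillings of a given contact manifold. That bound was extended to exact fillings by Li, Mak and Yasui \cite{LMY}, and to minimal strong fillings by Li and Mak \cite{LM}, who also discuss self-cobordisms. For strongly fillable structures the inequality in (2) should be credited to these authors. We adapt their strategy to weak fillings. The idea of iterating a hypothetical relation until it violates Taubes's inequality is also familiar from the study of commutator lengths of Dehn twists \cite{Kotschick}. In that form Kalfagianni \cite{Kalfagianni} applied it to cosmetic crossings of fibered knots.

\subsection{Applications and examples}
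We deduce that the weakly fillable contact $1/n$ surgeries on any Legendrian knot are pairwise distinct. We also constrain sequences of Legendrian surgeries which return to their starting point. Two examples in the three-sphere show that both parts of Theorem \ref{thm:self} are needed.

\bigskip
\noindent{\bf Organization:} Section \ref{sec:cobordism} turns a contactomorphism of exteriors into a Stein cobordism, and shows that homology leaves two possible values for $\tbQ$. Section \ref{sec:congruence} eliminates the non-zero value and proves Theorem \ref{thm:general}. In Section \ref{sec:closed} we place many copies of a self-cobordism in a closed symplectic manifold. Section \ref{sec:spheres} counts the exceptional spheres in this manifold and completes the proofs of Theorems \ref{thm:self} and \ref{thm:main}. The applications and examples occupy Section \ref{sec:examples}.

\section{A cobordism for contact $1/n$ surgery}
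\label{sec:cobordism}

In this section we recall how the complement problem reduces to a question about surgery, and we compute the invariants of the associated cobordism. We use two standard facts from convex surface theory.

\begin{itemize}
\item[(A)] Fix a characteristic foliation on the boundary of a solid torus which is divided by two curves, each meeting the meridian once. Up to isotopy relative to the boundary, there is exactly one tight contact structure inducing it \cite{Kanda,Honda}. It is a standard neighborhood of a Legendrian core.
\item[(B)] Two Legendrian knots with a common standard neighborhood are Legendrian isotopic within that neighborhood; see \cite{EH01,Kegel}.
\end{itemize}

Let $\mu$ and $\ell$ denote the meridian and the contact longitude of $L$ on $\partial N(L)$, oriented in the usual way. Up to sign, the curves meeting $\ell$ once are $\mu+n\ell$ for $n\in\Z$.

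\begin{defn}
The contact manifold $(Y,\xi)_{1/n}(L)$ is obtained by filling $E(L)$ with the tight solid torus of {\rm (A)}, attached so that $\mu+n\ell$ bounds a disk. We denote the Legendrian core of this solid torus by $L_n$.
\end{defn}

The knot $L_n$ has the same exterior and the same contact longitude as $L$, and its meridian is $\mu+n\ell$. Consequently,
\begin{equation}
\label{eq:dual}
\text{contact $1/m$ surgery on $L_n$ yields } (Y,\xi)_{1/(n+m)}(L).
\end{equation}
The following reduction is the one used by Kegel \cite{Kegel}.

\begin{lemma}
\label{lem:reduction}
For any $(Y,\xi)$ and any $L$, conclusion (1) of Theorem \ref{thm:main} implies conclusion (2).
\end{lemma}

\begin{proof}
The map $\varphi$ preserves the characteristic foliation of the boundary, and hence the isotopy class of the dividing curves. The meridian of $L'$ therefore pulls back to $\pm(\mu+n\ell)$ for some $n$. By (A), $\varphi$ extends to a contactomorphism
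$$\Phi\colon (Y,\xi)_{1/n}(L)\longrightarrow (Y,\xi).$$
Conclusion (1) forces $n=0$. Now $\Phi(L)$ and $L'$ have the common standard neighborhood $N(L')$. By (B) and the isotopy extension theorem, we can follow $\Phi$ with a contact isotopy taking $\Phi(L)$ to $L'$.
\end{proof}

Now let $n>0$. Ding and Geiges \cite{DG} showed that contact $-1/n$ surgery on $L$ is Legendrian surgery on $n$ parallel copies of $L$, pushed off along the contact framing. We thus have a Stein cobordism
$$W_n(L) \quad\text{from}\quad (Y,\xi) \quad\text{to}\quad (Y,\xi)_{-1/n}(L),$$
consisting of $n$ two-handles.

\begin{prop}
\label{prop:homology}
Let $n>0$, and suppose that the two ends of $W=W_n(L)$ have isomorphic first homology. Then $L$ is rationally null-homologous, and one of the following holds:
\begin{enumerate}
\item $\tbQ(L)=0$, $\chi(W)=n$ and $\sigma(W)=-n$;
\item $\tbQ(L)=2/n$, $\chi(W)=n$ and $\sigma(W)=2-n$.
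\end{enumerate}
\end{prop}

\begin{proof}
Put $A=H_1(E(L);\Z)$ and $\mu'=\mu-n\ell$. The two ends have first homology $A/\mu$ and $A/\mu'$. Recall that the kernel of $H_1(\partial E(L);\Q)\to A\otimes\Q$ is one-dimensional.

If $L$ has infinite order in $H_1(Y)$, then this kernel is spanned by $\mu$. In that case $\mu'$ has infinite order in $A$, and the two ends have different Betti numbers. So $L$ is rationally null-homologous. The kernel is then spanned by $\ell-t\mu$, where $t=\tbQ(L)$. In $A\otimes \Q$ we have
$$\mu\neq0,\qquad \mu'=(1-nt)\mu.$$
Comparing Betti numbers shows that $nt\neq1$. For an element $x\in A$ of infinite order,
$$|\Tor(A/x)|=|\Tor A|\cdot \mathrm{div}(x),$$
where $\mathrm{div}(x)$ is the divisibility of $x$ in $A/\Tor A$. Comparing torsion subgroups therefore gives $|1-nt|=1$, so that $t=0$ or $t=2/n$.

Clearly $\chi(W)=n$. The image of $H_2(Y;\Q)$ lies in the radical of the intersection form of $W$. On the quotient, the form is the rational linking matrix of the attaching circles. This matrix has $t-1$ on the diagonal and $t$ elsewhere. Its eigenvalues are $-1$, with multiplicity $n-1$, and $nt-1$. The last of these is $-1$ in the first case and $+1$ in the second.
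\end{proof}

\section{The case $\tbQ(L)\neq0$}
\label{sec:congruence}

We begin with the congruence, which does not require a symplectic filling.

\begin{proof}[Proof of Theorem \ref{thm:self}(1)]
On a closed almost complex four-manifold we have $c_1^2=2\chi+3\sigma$. Since $c_1$ is characteristic, we also have $c_1^2\equiv\sigma\pmod 8$. Hence
\begin{equation}
\label{eq:noether}
\chi+\sigma\equiv0\pmod 4.
\end{equation}

Every oriented plane field on a closed oriented three-manifold is the field of complex tangencies to the boundary of a compact almost complex four-manifold \cite[Section 4]{Gompf}. Choose such a manifold $P$ for $(Y,\xi)$. Choose also a symplectic cap $Q$ for $(Y,\xi)$ \cite{EH02}. Along a hypersurface, an almost complex structure is determined up to homotopy by its oriented field of complex tangencies. So $P\cup Q$ is almost complex.

The same is true of $P\cup W\cup Q$, where $Q$ is attached using a contactomorphism between the two ends of $W$. Indeed, if that contactomorphism reverses co-orientations, we replace the almost complex structure of $Q$ by its conjugate, which induces the same orientation.

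Both $\chi$ and $\sigma$ are additive under gluing along closed three-manifolds. Applying \eqref{eq:noether} to the two closed manifolds and subtracting gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:reduction} it is enough to consider conclusion (1). Suppose first that $(Y,\xi)_{-1/n}(L)$ is contactomorphic to $(Y,\xi)$ for some $n>0$. Then $W_n(L)$ is a self-cobordism. In case (2) of Proposition \ref{prop:homology} it has $\chi+\sigma=2$, which we have just excluded. So $L$ is rationally null-homologous with $\tbQ(L)=0$.

Suppose instead that $(Y,\xi)_{1/n}(L)$ is contactomorphic to $(Y,\xi)$ for some $n>0$. By \eqref{eq:dual}, the preceding paragraph applies to $L_n$, and gives $\tbQ(L_n)=0$. This says that $\ell$ vanishes in $H_1(E(L);\Q)$. It follows that $L$ is rationally null-homologous with $\tbQ(L)=0$.
\end{proof}

\section{Closing up an iterated cobordism}
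\label{sec:closed}

In this section and the next we fix a weak filling $(Z,\omega_Z)$ of $(Y,\xi)$ and a Stein self-cobordism $W$. Our goal is to construct closed symplectic manifolds containing arbitrarily many copies of $W$, with control that is independent of the number of copies.

We may assume that the two ends of $W$ are identified by a contactomorphism preserving co-orientations. If they are not, we glue $W$ to the copy of itself in which the Liouville form has been replaced by its negative. This gives a self-cobordism of the desired kind and doubles $2\chi+3\sigma$.

\subsection{The pieces}
We first choose a Stein cobordism $V$ from $(Y,\xi)$ to a contact rational homology sphere $(Y_1,\xi_1)$, with $b_2^+(V)\ge2$. To construct it, note that Legendrian surgery on a knot of infinite order in homology lowers $b_1$ by one. After finitely many such surgeries we reach a rational homology sphere. We then perform Legendrian surgery on two knots with $\tb=2$ in disjoint Darboux balls.

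Next choose a concave symplectic cap $(C,\omega_C)$ for $(Y_1,\xi_1)$ \cite{EH02}. On a collar of its boundary we have $\omega_C=d\lambda$, where $\lambda$ restricts to a contact form $\alpha_1$ for $\xi_1$. Let $C_0\subset C$ be the compact manifold obtained by deleting a slightly smaller collar. Fix an $\omega_C$-compatible almost complex structure $J_C$ on $C$. None of these choices will depend on $k$.

For $k\ge1$ let
$$U_k=\underbrace{W\cup\dots\cup W}_{k}\cup\, V.$$
After rescaling the Liouville forms and inserting pieces of symplectizations, we obtain a Liouville form $\lambda$ on $U_k$ which restricts to $\alpha_1$ on $Y_1$. It therefore extends smoothly over the collar of $C$. The negative end of $U_k$ has a collar $[1,1+\epsilon)\times Y$ on which $\lambda=\rho\alpha$. Here $\rho$ is the collar coordinate and $\alpha$ is a contact form for $\xi$. Both $\epsilon$ and $\alpha$ may depend on $k$.

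Write $\omega_Y=\omega_Z|_Y$. This form need not be exact, so we must extend it over $U_k$.

\begin{lemma}
\label{lem:eta}
There is a closed two-form $\eta$ on $U_k$ which is the pull-back of $\omega_Y$ near $Y$, and which vanishes near $Y_1$.
\end{lemma}

\begin{proof}
Since $U_k$ is built on $Y$ with handles of index at most two, we have $H^3(U_k,Y;\R)=0$. Thus $[\omega_Y]$ extends to a class on $U_k$. This class restricts to zero on $Y_1$, because $H^2(Y_1;\R)=0$. Take any representative, and correct it by exact forms supported in collars of the two ends.
\end{proof}

\subsection{The symplectic form}
We attach the weak filling by the usual device of adding a long collar; compare \cite{Eliashberg04}. On $[0,\infty)\times Y$, with coordinate $r$, consider the closed form $\omega_Y+d(r\alpha)$. Its square is
$$2\,dr\wedge\alpha\wedge(\omega_Y+r\,d\alpha),$$
which is positive for all $r\ge0$ by the weak filling condition. By the neighborhood theorem for hypersurfaces, $\omega_Z$ is given by the same expression on a collar $(-\epsilon',0]\times Y$ of $\partial Z$.

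For $R>0$ put
$$X_k=Z\ \cup\ \big([0,R]\times Y\big)\ \cup\ U_k\ \cup\ C,$$
where the middle two pieces are joined by $\rho=r/R$. Define
$$\omega_R=\left\{\begin{array}{ll}
R^{-1}\omega_Z & \text{on } Z,\\
R^{-1}\big(\omega_Y+d(r\alpha)\big) & \text{on } [0,R]\times Y,\\
d\lambda+R^{-1}\eta & \text{on } U_k,\\
\omega_C & \text{on } C.
\end{array}\right.$$
This is a smooth closed form. Since $U_k$ is compact, it is symplectic when $R$ is large compared with a constant depending on $k$. Shrinking the long collar identifies the manifolds $X_k$ for different $R$, and the forms then vary continuously with $R$. Thus the canonical class $K$ of $(X_k,\omega_R)$ does not depend on the choice of large $R$. Note also that $b_2^+(X_k)\geq2$.

\begin{lemma}
\label{lem:area}
There is a constant $B$, independent of $k$, such that $K\cdot[\omega_R]\le B$ for every $k$ and all $R$ sufficiently large in terms of $k$.
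\end{lemma}

\begin{proof}
Choose a smooth function $f(r)$ which vanishes for $r\le-\epsilon'/2$ and equals $r$ for $r\ge-\epsilon'/4$. Choose also a cut-off function $\psi$, independent of $k$, which is supported in the collar of $C$ and equals $1$ near $\partial C$. Let $\Lambda$ be the one-form on $X_k$ which equals $R^{-1}f\alpha$ on $Z\cup([0,R]\times Y)$, equals $\lambda$ on $U_k$, and equals $\psi\lambda$ on $C$. Then
$$\omega_R-d\Lambda=R^{-1}\beta+\gamma.$$
Here $\gamma=\omega_C-d(\psi\lambda)$ is supported in the interior of $C$. The closed form $\beta$ equals $\omega_Z-d(f\alpha)$ on $Z$, the pull-back of $\omega_Y$ on the long collar, $\eta$ on $U_k$, and zero on $C$.

The number $K\cdot[\gamma]$ is computed in $C$, so it is independent of both $k$ and $R$. The number $K\cdot[\beta]$ may depend on $k$, but it is independent of $R$. We can therefore take $B=K\cdot[\gamma]+1$.
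\end{proof}

\subsection{The almost complex structure}
Choose a $d\lambda$-compatible almost complex structure $J$ on $U_k$ which extends smoothly over $C$ as $J_C$. We require it to be cylindrical near the negative end of $U_k$, so that there
\begin{equation}
\label{eq:cyl}
\lambda\circ J=d\rho.
\end{equation}
For $R$ large, $J$ is tamed by $\omega_R$ on $U_k\cup C$. For each $k$ we now fix an $R$ so large that this holds and Lemma \ref{lem:area} applies. We write $\omega=\omega_R$, and extend $J$ arbitrarily to an $\omega$-tame structure on $X_k$.

Let $Z^+\subset X_k$ be the union of $Z$, the long collar, and the collar $[1,1+\epsilon)\times Y$ in $U_k$. It deformation retracts onto $Z$.

\begin{lemma}
\label{lem:curves}
There is a constant $\delta>0$, independent of $k$, with the following property. Every non-constant $J$-holomorphic map $u\colon\Sigma\to X_k$ from a closed connected Riemann surface either has image in $Z^+$ or has $\omega$-area at least $\delta$.
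\end{lemma}

\begin{proof}
Suppose that $u$ meets $C_0$. Around each point of $C_0$ there is a ball of a fixed small radius contained in the interior of $C$. The curve cannot lie entirely in such a ball, since $\omega$ is exact there. The monotonicity lemma \cite[Section 4.3]{Sikorav} then bounds its area below by a constant $\delta>0$ depending only on $(C,\omega_C,J_C)$ and $C_0$.

Suppose that $u$ misses $C_0$. We use the argument of Abouzaid and Seidel \cite[Section 7]{AS}. Choose a regular value $\rho_0>1$ of $\rho\circ u$ in the range where \eqref{eq:cyl} holds. Let $\Sigma_+\subset\Sigma$ be the preimage of the part of $X_k$ lying on or above the level $\rho=\rho_0$. Along $u(\Sigma_+)$ the form $\lambda$ is defined, and $d\lambda$ is compatible with $J$. If $\Sigma_+$ is non-empty, then
$$0<\int_{\Sigma_+}u^*d\lambda=\int_{\partial\Sigma_+}u^*\lambda.$$
On the other hand, let $v$ be a positive tangent vector to $\partial\Sigma_+$, and let $j$ be the complex structure on $\Sigma$. Then $jv$ points into $\Sigma_+$, so \eqref{eq:cyl} gives
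$$0\le d\rho\big(du(jv)\big)=\lambda\big(J^2du(v)\big)=-\lambda\big(du(v)\big).$$
The boundary integral is therefore non-positive, a contradiction. So $\Sigma_+$ is empty, and $u$ has image in $Z^+$.
\end{proof}

\section{Exceptional spheres and the case $\tbQ(L)=0$}
\label{sec:spheres}

Recall that an {\em exceptional sphere} is a symplectically embedded sphere of self-intersection $-1$, and that a symplectic four-manifold is {\em minimal} if it contains none. We need the following results.

\begin{theorem}(McDuff \cite{McDuff})
\label{thm:mcduff}
Let $(X,\omega)$ be a closed symplectic four-manifold. Blowing down a maximal collection of disjoint exceptional spheres yields a minimal symplectic manifold. For every $\omega$-tame $J$, the homology class of an exceptional sphere is represented by a finite union of $J$-holomorphic spheres, possibly multiply covered.
\end{theorem}

For generic $J$ the representative in the second statement is a single embedded sphere. The general case follows by Gromov compactness.

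\begin{theorem}(Taubes \cite{Taubes})
\label{thm:taubes}
The canonical class $K$ of a closed minimal symplectic four-manifold $(X,\omega)$ with $b_2^+>1$ satisfies $K\cdot[\omega]\ge0$ and $K^2\ge0$.
\end{theorem}

\begin{prop}
\label{prop:bound}
For every $k\geq1$ we have
$$2\chi(X_k)+3\sigma(X_k)\ \ge\ -b_2(Z)-B/\delta.$$
\end{prop}

\begin{proof}
Let $E_1,\dots,E_m$ be a maximal collection of disjoint exceptional spheres in $(X_k,\omega)$. Let $K_0$ and $\omega_0$ be the canonical class and the symplectic form of the blow-down, which has $b_2^+\ge2$. The blow-up formulas and Theorem \ref{thm:taubes} give
\begin{align}
2\chi(X_k)+3\sigma(X_k)&=K^2=K_0^2-m\ \ge\ -m, \label{eq:square}\\
K\cdot[\omega]&=K_0\cdot[\omega_0]+\sum_{i=1}^m\omega(E_i)\ \ge\ \sum_{i=1}^m\omega(E_i). \label{eq:areas}
\end{align}
By \eqref{eq:areas} and Lemma \ref{lem:area}, at most $B/\delta$ of the spheres have area at least $\delta$.

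Suppose that $\omega(E_i)<\delta$. Represent $[E_i]$ by a union of non-constant $J$-holomorphic spheres, using Theorem \ref{thm:mcduff}. Each of them has area less than $\delta$, so it lies in $Z^+$ by Lemma \ref{lem:curves}. Hence $[E_i]$ is in the image of $H_2(Z)$. The classes $[E_i]$ are linearly independent, since their intersection matrix is minus the identity. So this happens for at most $b_2(Z)$ indices $i$.

We conclude that $m\le b_2(Z)+B/\delta$, and the proposition follows from \eqref{eq:square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self}(2)]
By additivity of $\chi$ and $\sigma$,
$$2\chi(X_k)+3\sigma(X_k)=k\big(2\chi(W)+3\sigma(W)\big)+c,$$
where $c$ is the contribution of $Z$, $V$ and $C$ and does not depend on $k$. By Proposition \ref{prop:bound}, the left side is bounded below as $k\to\infty$. The coefficient of $k$ is therefore non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
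By Lemma \ref{lem:reduction} it suffices to prove (1). Suppose that a non-trivial contact $1/n$ surgery on $L$ returns $(Y,\xi)$. By \eqref{eq:dual}, after replacing $L$ with the core of the surgery torus if necessary, we may write the coefficient as $-1/n$ with $n>0$. The ambient manifold is still weakly fillable, since it is contactomorphic to $(Y,\xi)$.

Now $W_n(L)$ is a Stein self-cobordism. In case (1) of Proposition \ref{prop:homology} it has $2\chi+3\sigma=-n$, and in case (2) it has $\chi+\sigma=2$. Each of these contradicts Theorem \ref{thm:self}.
\end{proof}

\section{Applications and examples}
\label{sec:examples}

We end with two consequences, followed by examples which show the role of each hypothesis.

\subsection{Distinct surgeries}
Here the ambient contact manifold is arbitrary, and only the result of the surgery needs to be fillable.

\begin{cor}
Let $L$ be a Legendrian knot in any $(Y,\xi)$, and let $n\ne m$ be integers. If $(Y,\xi)_{1/n}(L)$ is weakly fillable, then it is not contactomorphic to $(Y,\xi)_{1/m}(L)$. In particular, if $(Y,\xi)$ is weakly fillable, then the manifolds $(Y,\xi)_{-1/n}(L)$ for $n\ge0$ are pairwise non-contactomorphic.
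\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $L_n$ and use \eqref{eq:dual}. For the last statement, recall that Legendrian surgery preserves weak fillability \cite{EH02}.
\end{proof}

\subsection{Cycles of Legendrian surgeries}
Call a Legendrian surgery {\em negative} if its knot is rationally null-homologous with $\tbQ<1$, and {\em positive} if its knot is rationally null-homologous with $\tbQ>1$. Call all other Legendrian surgeries {\em neutral}.

\begin{cor}
Suppose that a sequence of Legendrian surgeries begins and ends at the same weakly fillable contact manifold. If it contains $N_-$ negative, $N_+$ positive and $N_0$ neutral surgeries, then
$$N_-\le 5N_++2N_0\qquad\text{and}\qquad 2N_++N_0\equiv0\pmod4.$$
In particular, a non-empty sequence of negative surgeries never returns to its starting point.
\end{cor}

\begin{proof}
The composite cobordism has $\chi=N_-+N_++N_0$ and $\sigma=N_+-N_-$. Substitute these values into Theorem \ref{thm:self}.
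\end{proof}

\subsection{Two examples in the three-sphere}
First let $L$ be a Legendrian unknot with $\tb=-2$ in the standard three-sphere. Contact $+1$ surgery on $L$ is smooth $-1$ surgery, so it returns $S^3$ as an oriented manifold. The core $L_1$ has $\tb=2$, and $W_1(L_1)$ falls under case (2) of Proposition \ref{prop:homology}. This case therefore does occur. The cobordism has $2\chi+3\sigma=5>0$, and it is the congruence in Theorem \ref{thm:self} that distinguishes its two ends.

Next let $\xi$ be an overtwisted contact structure on $S^3$. Choose two disjoint overtwisted disks, and let $L$ be the boundary of one of them. Then $L$ is an unknot with $\tb=0$ and $\rot=\pm1$. For $n>0$, contact $-1/n$ surgery on $L$ gives a contact structure on $S^3$, which is overtwisted because the second disk survives. The cobordism $W_n(L)$ has $c_1^2=-n$, $\chi=n$ and $\sigma=-n$. The $d_3$ invariant \cite{Gompf} thus changes by
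$$\tfrac14\big(c_1^2-2\chi-3\sigma\big)=0.$$
By Eliashberg's classification \cite{Eliashberg89}, the result of the surgery is contactomorphic to $(S^3,\xi)$. So the fillability hypothesis cannot simply be deleted from Theorem \ref{thm:main}(1) or from Theorem \ref{thm:self}(2), and the exception in Theorem \ref{thm:general} is a genuine one.

\end{document}
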